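\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title{Hidden Group Symmetry and the Cost of\\ Covariance Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariance matrix that is invariant under a known permutation group can be estimated much more accurately than a general one. We ask how much of this gain survives when the group is unknown. For $n$ Gaussian samples in dimension $p$ and any budget $D$, we give a linear program of size $\exp(O(D\log^2p))$ that adapts to all permutation groups at once. In squared Frobenius risk, the price of adaptation is $O(p^2\log^2p/(nD))$ for solvable groups, and the same with $D^{1/3}$ in place of $D$ for arbitrary groups. For estimators that are polynomials of degree $D$ we prove a lower bound of order $p^2/(nD)$, for $n\ge p$ and $D$ up to a fixed power of $p$. The two bounds agree up to $\log^2p$. We also show that essentially the whole gain can be lost. A circulant covariance with shuffled coordinates can be estimated with risk $O(p\log^2p/n)$, but for prime $p\le n$ every estimator of degree $p^{o(1)}$ has worst-case risk at least $p^{2-o(1)}/n$.
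\end{abstract}

\section{Introduction}

High-dimensional covariance estimation relies on structure. Without it, the squared Frobenius error from $n$ samples of $p$ variables is of order $p^2/n$. Sparsity and low rank reduce this error, and they are useful largely because one need not know the support or the factors in advance.

This paper is about symmetry. Suppose that
\[
\Sigma_{g(u),g(w)}=\Sigma_{uw}\qquad\text{for all }u,w\text{ and all }g\in G,
\]
where $G$ is a group of permutations of the variables. Shah and Chandrasekaran \cite{SC} quantified the gain from projecting the sample covariance onto the space $\W_G$ of such matrices. For a circulant covariance, for instance, the projection averages along the diagonals, and the risk falls from $p^2/n$ to $p/n$. But it requires knowing $G$. If the variables arrive in a shuffled order, then $\Sigma$ is exactly as symmetric as before and we no longer know which entries to average.

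We show that the obstacle is computational, and we measure it. There are three contributions.
\begin{itemize}
\item \emph{Adaptation to every group} (Theorem \ref{thm:upper}). One estimator, computable in time $n\exp(O(D\log^2p))$, satisfies an oracle inequality over all permutation groups. If $\Sigma$ is bounded and invariant under a solvable group $G$, its risk is at most a constant times
\[
\frac{\dim\W_G}{n}+\frac{p^2\log^2p}{nD}.
\]
For arbitrary groups this holds with $D^{1/3}$ in place of $D$.
\item \emph{A matching lower bound} (Theorem \ref{thm:lower}(a)). For $n\ge p$ and $D$ up to a power of $p$, polynomials of degree $D$ have risk at least $cp^2/(nD)$, even when $G$ is cyclic and $\dim\W_G\ll p^2/D$.
\item \emph{Loss of the whole gain} (Theorem \ref{thm:lower}(b)). For shuffled circulant matrices of prime size $p\le n$, polynomials of degree $p^{o(1)}$ improve on the sample covariance by a factor of at most $p^{o(1)}$. A factor $p/\log^2p$ is statistically possible.
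\end{itemize}
Degree $D$ is a standard proxy for running time $\exp(D\operatorname{polylog}p)$ \cite{SW,DKWB}. In these terms, gaining a factor $D$ from an unknown symmetry takes time exponential in $D$. Our lower bounds are unconditional theorems about polynomials. For general algorithms they are evidence only, since the proxy is known to fail in some problems \cite{Mao}.

Gaussian models with a known symmetry are classical \cite{And,HL}. For an unknown group, Graczyk et al.\ \cite{GIKM} develop Bayesian model selection, and Thornton \cite{Th} analyzes selection from a given finite library. Nembe \cite{Ne} lists discovery of the group as an open problem for functional data. Soleymani et al.\ \cite{STJJ} discover an unknown subgroup in regression, in time polynomial in its index in a known group; for a hidden cycle in $\Sym_p$ that index is $(p-1)!$.

Computational gaps are known in several models that contain a hidden symmetry. These include sparse principal components \cite{BR,DKWB}, block models \cite{LG}, and permuted band matrices. The last are treated by Even, Giraud and Verzelen \cite{EGV}, whose paper is the closest to our lower bounds. For a $p\times p$ matrix in unit noise, the squared errors certified for block and band matrices are of order at most $p^{3/2}$. Ours reach $p^{2-o(1)}$, nearly the error of not denoising at all.

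Our methods have several sources. The estimator combines the patch averaging of nonlocal means \cite{BCM} with hold-out aggregation \cite{Nem}. The lower bounds start from the cumulant inequality of Schramm and Wein \cite{SW}. As in \cite{EGV}, which builds on \cite{Fe}, we reduce to cumulants of indicators under a random permutation. We bound these by making the inverse dimension a variable, an idea used for random matrices in \cite{CGTV}, and by a variant of the ear decomposition of a connected matroid \cite{CH}.

Section \ref{sec:models} contains the group theory. Section \ref{sec:rates} defines and analyzes the estimator. Section \ref{sec:comp} proves the lower bounds from a cumulant estimate, which is established in the appendices. Section \ref{sec:concl} lists what remains open.

\subsection{Applications}

\emph{Periodic processes with unknown indexing.} A stationary process on a cycle has a circulant covariance, and a cyclostationary one has a block circulant covariance. If the time stamps or sensor positions are lost, the shift becomes an unknown permutation whose cycles all have the same length. Our lower bounds are proved for exactly these models.

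\emph{Partial exchangeability.} Responses may be exchangeable within classes that were not recorded. The group is then an unknown product of symmetric groups.

\emph{Discretized random fields.} A mesh may preserve the symmetry of a physical domain only approximately. Our upper bound therefore allows $\Sigma$ to be merely close to $\W_G$.

\subsection{Notation}

We write $[p]=\{1,\dots,p\}$, where $p\ge2$, and $\Sym_p$ for its permutation group. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\langle A,B\rangle=\Tr(A^TB)$. Logarithms are natural. The letters $c,C$, with or without subscripts, denote positive absolute constants. For a standard Gaussian vector $\gamma$ we use the Hanson--Wright inequality \cite{RV} in the form
\begin{equation}\label{eq:HW}
\Prob\Big(|\gamma^TA\gamma-\Tr A|>C\big(\sqrt u\,\|A\|_F+u\|A\|\big)\Big)\le2e^{-u}\qquad(u>0).
\end{equation}
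By integration, the $L^k$ norm of $\gamma^TA\gamma-\Tr A$ is at most $C(\sqrt k\|A\|_F+k\|A\|)$.

\section{Symmetric Models}\label{sec:models}

\subsection{Groups and orbits}

A group $G\le\Sym_p$ acts on ordered pairs of indices. The space $\W_G$ consists of the $p\times p$ matrices that are constant on each orbit of pairs, so $\dim\W_G$ is the number of these orbits. The orthogonal projection onto $\W_G$ is
\[
\Pj_G(A)=\frac1{|G|}\sum_{g\in G}A^g,\qquad (A^g)_{uw}=A_{g(u),g(w)}.
\]

\begin{example}\label{ex:groups}
We keep the running examples of \cite{SC}. The group generated by a $p$-cycle is solvable and has $\dim\W_G=p$. A product of $k$ symmetric groups, including the case $k=1$, contains the abelian group $H$ generated by one cycle on each class, and $\dim\W_H\le k^2+p$. Results for solvable groups therefore apply to all three examples.
\end{example}

The orbits of any group can be described with few permutations. This fact is standard; compare \cite{AR}.

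\begin{lemma}\label{lem:gen}
If a finite group $K$ acts on a set of at most $p^2$ points, then some subgroup generated by $\lceil7\log p\rceil$ elements has the same orbits.
\end{lemma}

\begin{proof}
Suppose a subgroup $K'$ has $e$ more orbits than $K$. At least $e$ of its orbits fill at most half of their $K$-orbit. Adjoin a uniformly random element of $K$. Each such orbit is then joined to another with probability at least $1/2$, so the expected number of orbits falls by at least $e/4$. Hence one more generator reduces the excess to at most $3e/4$. Finally, $p^2(3/4)^{7\log p}<1$.
\end{proof}

\subsection{Symmetry at a given scale}

We cannot afford to search for permutations of all $p$ variables. We search instead for their traces on small submatrices.

\begin{definition}
A \emph{folding} of a rectangle $R\times R'\subseteq[p]^2$ is a list of $\lceil7\log p\rceil+1$ pairs $(f,f')$ of partial maps $R\to R$ and $R'\to R'$. Its \emph{cells} are the classes of the equivalence relation generated by $(u,w)\sim(f(u),f'(w))$, whenever both values are defined.
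\end{definition}

\begin{lemma}\label{lem:tile}
Let $1\le D\le p$ be an integer. Suppose $G\le\Sym_p$ is solvable, or that all its orbits on $[p]$ have size at most $D$. Then $[p]^2$ can be partitioned into at most $10p^2/D^2$ rectangles with sides at most $3D$, each with a folding, such that every cell lies in one $G$-orbit and there are at most $\dim\W_G+36p^2/D$ cells in total.
\end{lemma}

\begin{proof}
Disjoint subsets of $[p]$ of size at most $D$ can be merged into at most $2p/D$ \emph{bins} of size at most $2D$: close a bin as soon as it has at least $D$ points.

Apply this to the $G$-orbits of size at most $D$, and take all products of two bins. This gives at most $4p^2/D^2$ rectangles, on each of which $G$ acts. By Lemma \ref{lem:gen} they have foldings whose cells are $G$-orbits, at most $\dim\W_G$ in total. If all orbits are small, we are done.

Otherwise take a series $1=G_0\lhd G_1\lhd\dots\lhd G_r=G$ in which $G_{j+1}/G_j$ is cyclic, generated by the image of $a_j$. Put $Y_j=\{u:|G_ju|\le D\}$, so that $[p]=Y_0\supseteq\dots\supseteq Y_r$. We have tiled $Y_r^2$. It remains to tile $Y_j^2\setminus Y_{j+1}^2$ for each $j<r$.

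By normality, the $G_j$-orbits within one $G_{j+1}$-orbit have equal size, and $a_j$ permutes them cyclically. So $Y_j\setminus Y_{j+1}$ is a union of $G_{j+1}$-orbits of size greater than $D$, each a cycle of $G_j$-orbits of size at most $D$. Cut each cycle into \emph{arcs} of consecutive $G_j$-orbits with between $D$ and $3D$ points; this is done greedily, adding any remainder to the last arc. Merge the $G_{j+1}$-orbits in $Y_{j+1}$ into bins. This divides $Y_j$ into at most $3p/D$ pieces, of which at most $|Y_j\setminus Y_{j+1}|/D$ are arcs. Take all products of two pieces of which at least one is an arc. Over all $j$ this gives at most $6p^2/D^2$ rectangles.

The group $G_j$ acts on each such rectangle $R\times R'$. Fold it using the elements of $G_j$ from Lemma \ref{lem:gen}, together with the partial maps induced by $a_j^{-1}$. Bins are invariant under $a_j$. Hence repeated application of $a_j^{-1}$ moves any entry, within the rectangle, until one of its coordinates lies in the first $G_j$-orbit of an arc. Since $G_j$ is transitive on that orbit, there are at most $|R'|+|R|\le6D$ cells.
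\end{proof}

\subsection{Covariance models}

\begin{assumption}\label{ass}
We observe $n\ge2$ independent samples from $\mathcal N(0,\Sigma)$ and know a number $\psi\ge\|\Sigma\|$. No group is given.
\end{assumption}

Let $S$ and $S'$ be the sample covariances of two disjoint sets of $\lfloor n/2\rfloor\ge n/3$ samples. For any matrix $A$, the variance of $\langle A,S\rangle$ is at most $6\psi^2\|A\|_F^2/n$. Hence every orthogonal projection $\mathcal Q$ on the space of matrices satisfies
\begin{equation}\label{eq:var}
\E\|\mathcal Q(S-\Sigma)\|_F^2\le\frac{6\psi^2\operatorname{rank}\mathcal Q}{n}.
\end{equation}
In particular, an oracle that knows $G$ has risk at most $\|\Sigma-\Pj_G\Sigma\|_F^2+6\psi^2\dim\W_G/n$. This is our benchmark.

\section{Rates of Convergence}\label{sec:rates}

\subsection{The estimator}

Fix an integer $1\le D\le p$. A \emph{patch} $P$ is a nonempty rectangle $R\times R'$ with sides at most $3D$, together with one of the following rules for estimating $\Sigma$ on it.
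\begin{enumerate}
\item \emph{Folding rule.} Choose a folding, and average $S$ over each cell.
\item \emph{Copying rule.} Choose $t$ pairs of maps $f_a:R\to[p]$ and $f_a':R'\to[p]$, where $t\max(|R|,|R'|)\le D$. Estimate entry $(u,w)$ by $t^{-1}\sum_aS_{f_a(u),f'_a(w)}$.
\end{enumerate}
Clip the singular values of the resulting $|R|\times|R'|$ matrix at $\psi$, extend it by zeros to a $p\times p$ matrix, and call the result $B_P$. Write $A_P$ for a matrix $A$ with its entries outside the rectangle set to zero. Clipping is the projection onto a convex set containing $\Sigma_P$, so it does not increase the error.

There are at most $(p+1)^{6D}$ rectangles. Each has at most $(3D+1)^{6D(\lceil7\log p\rceil+1)}$ foldings and $Dp^{2D}$ copying rules. So there are at most $e^L$ patches, where $L=C_0D\log^2p$ and we may assume $L\ge2\log p$.

Put $\tau=2C_1\psi^2L/n$, with $C_1$ as in the proof of Lemma \ref{lem:agg}. Let $\hat\lambda$ solve the linear program
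\begin{equation}\label{eq:LP}
\min_{\lambda\ge0}\ \sum_P\lambda_P\big(\|S'_P-B_P\|_F^2+\tau\big)
\quad\text{subject to}\quad\sum_{P\ni(u,w)}\lambda_P=1\ \text{ for all }u,w,
\end{equation}
and set
\[
\hat\Sigma_D=\sum_P\hat\lambda_PB_P.
\]
Up to the usual dependence on numerical precision, this takes time $n\exp(O(D\log^2p))$. A final projection onto the positive semidefinite cone can only reduce the error.

\subsection{Frobenius norm rates}

The constraint in \eqref{eq:LP} gives every entry total weight one. The squared noise in $S'$ therefore contributes equally to all feasible points, which lets us compare patches on different rectangles.

\begin{lemma}\label{lem:agg}
For every fixed set $\mathcal T$ of patches whose rectangles partition $[p]^2$,
\[
\E\|\hat\Sigma_D-\Sigma\|_F^2\le3\sum_{P\in\mathcal T}\E\|B_P-\Sigma_P\|_F^2+\frac{C\psi^2L|\mathcal T|}{n}.
\]
\end{lemma}

\begin{proof}
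Condition on $S$. Put $W=S'-\Sigma$ and $E_P=B_P-\Sigma_P$, so that $\|E_P\|\le2\psi$. By \eqref{eq:HW}, with probability at least $1-2e^{-u}$,
\[
2|\langle W,E_P\rangle|\le C\psi\Big(\|E_P\|_F\sqrt{\frac un}+\|E_P\|\frac un\Big)\le\frac12\|E_P\|_F^2+\frac{C_1\psi^2u}{n}.
\]
Let $\eta=\max_P\big(2|\langle W,E_P\rangle|-\frac12\|E_P\|_F^2-\tau\big)_+$. A union bound gives $\Prob(\eta>C_1\psi^2u/n)\le2e^{-L-u}$. Hence $p^2\E\eta\le2C_1\psi^2/n$.

At a feasible $\lambda$ the objective of \eqref{eq:LP} equals
\[
\|W\|_F^2+\sum_P\lambda_P\big(\|E_P\|_F^2-2\langle W,E_P\rangle+\tau\big).
\]
Each bracket lies between $\frac12\|E_P\|_F^2-\eta$ and $\frac32\|E_P\|_F^2+2\tau+\eta$, and $\sum_P\lambda_P\le p^2$. Comparing $\hat\lambda$ with the indicator of $\mathcal T$ gives
\[
\sum_P\hat\lambda_P\|E_P\|_F^2\le3\sum_{P\in\mathcal T}\|E_P\|_F^2+4\tau|\mathcal T|+4p^2\eta .
\]
By Jensen's inequality in each entry, the left side is at least $\|\hat\Sigma_D-\Sigma\|_F^2$. Take expectations.
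\end{proof}

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass}, for every $G\le\Sym_p$,
\[
\E\|\hat\Sigma_D-\Sigma\|_F^2\le C\left(\|\Sigma-\Pj_G\Sigma\|_F^2+\frac{\psi^2}{n}\Big(\dim\W_G+\frac{p^2\log^2p}{D^\beta}\Big)\right)
\]
with $\beta=1/3$. If $G$ is solvable, or all its orbits on $[p]$ have size at most $D$, the bound holds with $\beta=1$.
\end{theorem}

\begin{proof}
For $\beta=1$, let $\mathcal T$ be the family of folded rectangles from Lemma \ref{lem:tile}. Before clipping, its patches assemble to $\mathcal Q(S)$, where $\mathcal Q$ averages over cells. The range of $\mathcal Q$ contains $\W_G$. So by \eqref{eq:var},
\[
\sum_{P\in\mathcal T}\E\|B_P-\Sigma_P\|_F^2\le\|\Sigma-\Pj_G\Sigma\|_F^2+\frac{6\psi^2}{n}\Big(\dim\W_G+\frac{36p^2}{D}\Big).
\]
Also $L|\mathcal T|\le Cp^2\log^2p/D$, and Lemma \ref{lem:agg} gives the claim.

For general $G$, split $[p]$ into $O(p/D^{2/3})$ sets of size at most $\lfloor D^{2/3}\rfloor$, and take all products of two of them. Give each rectangle the copying rule defined by the same elements $g_1,\dots,g_t\in G$, where $t=\lfloor D^{1/3}\rfloor$. Then $L|\mathcal T|\le Cp^2\log^2p/D^{1/3}$. Before clipping, the patches assemble to $t^{-1}\sum_aS^{g_a}$. For independent uniform $g_a$,
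\begin{align*}
\E\Big\|\frac1t\sum_aS^{g_a}-\Sigma\Big\|_F^2&=\E\|\Pj_GS-\Sigma\|_F^2+\frac1t\,\E\|S-\Pj_GS\|_F^2\\
&\le2\|\Sigma-\Pj_G\Sigma\|_F^2+\frac{6\psi^2}{n}\Big(\dim\W_G+\frac{p^2}{t}\Big).
\end{align*}
Some fixed choice of the $g_a$ does at least as well. Apply Lemma \ref{lem:agg} to it.
\end{proof}

\begin{remark}
At $D=p$ every group qualifies for $\beta=1$, so with unlimited time the price of adaptation is at most $C\psi^2p\log^2p/n$. For $k$ unknown classes of exchangeable variables, Example \ref{ex:groups} gives risk at most $C\psi^2(k^2+p^2\log^2p/D)/n$ for every $D$.
\end{remark}

\section{Computational Aspects}\label{sec:comp}

\subsection{Lower bounds for polynomial estimators}

An estimator has \emph{degree $D$} if each of its entries is a polynomial of degree at most $D$ in the $np$ observations. The coefficients are unrestricted. The sample covariance has degree two, and so does its projection onto $\W_G$ for a known $G$.

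For an odd prime $q$ dividing $p$, let $\mathcal C_{p,q}$ be the set of matrices $I\preceq\Sigma\preceq5I$ that are invariant under \emph{some} permutation whose cycles all have length $q$. The group generated by such a permutation has $\dim\W_G=p^2/q$. In particular, $\mathcal C_{p,p}$ consists of shuffled circulant matrices.

\begin{theorem}\label{thm:lower}
Let $\log p\le D\le\sqrt q/8$. Suppose that either
\[
\text{\rm(a)}\ \ q\le p^{1/60}\text{ and }\gamma=1,\qquad\text{or}\qquad\text{\rm(b)}\ \ q=p\text{ and }\gamma=5 .
\]
Then for every $n$, every estimator $\hat\Sigma$ of degree $D$ satisfies
\[
\sup_{\Sigma\in\mathcal C_{p,q}}\E\|\hat\Sigma-\Sigma\|_F^2\ge\frac{c}{D^\gamma}\,\frac{p^2}{\max(n,p)} .
\]
\end{theorem}

Together with Theorem \ref{thm:upper}, this gives the following two statements at once.

\begin{corollary}
In case (a) with $n\ge p$, the risk of $\hat\Sigma_D$ on $\mathcal C_{p,q}$ is at most $Cp^2\log^2p/(nD)$, and the worst-case risk of every estimator of degree $D$ is at least $cp^2/(nD)$.
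\end{corollary}

\begin{corollary}
Let $p$ be an odd prime and $0<\delta\le1$, and require $\E\|\hat\Sigma-\Sigma\|_F^2\le\delta^2p$ throughout $\mathcal C_{p,p}$. Then $C\delta^{-2}\log^2p$ samples suffice. If $\log p\le D\le\sqrt p/8$ and $\delta^2<cD^{-5}$, an estimator of degree $D$ needs at least $c\,\delta^{-2}p/D^5$ samples.
\end{corollary}

When $D$ and $1/\delta$ are suitable powers of $\log p$, the two sample sizes in the last corollary are $\operatorname{polylog}p$ and $p/\operatorname{polylog}p$.

\subsection{A random invariant matrix}

Let $\F_q$ be the field with $q$ elements. It acts on $[p/q]\times\F_q$ by translating the second coordinate. Transport this action to $[p]$ by a uniformly random bijection $x:[p]\to[p/q]\times\F_q$. An \emph{edge} is an ordered pair of distinct indices. Let $M$ be the matrix with zero diagonal that has one independent $\mathcal N(0,1)$ value on each orbit of edges.

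For a polynomial $F=\sum_\alpha c_\alpha t^\alpha$ in variables $t_e$ indexed by edges, put
\[
\|F\|_*^2=\sum_\alpha\alpha!\,c_\alpha^2=\E|F(\zeta)|^2,
\]
where $\zeta$ is a standard complex Gaussian vector. Let $F_k$ be the part of degree $k$ in the Taylor series of $\log\E\exp(\sum_et_eM_e)$. The following estimate is the core of the lower bounds. It is proved in the appendices.

\begin{lemma}\label{lem:cum}
In either case of Theorem \ref{thm:lower}, if $16k^2\le q$ then $\|F_k\|_*^2\le p^2(Ck)^{\gamma k}$.
\end{lemma}

\begin{lemma}\label{lem:corr}
Under the hypotheses of Theorem \ref{thm:lower}, let $\rho^2=c_0D^{-\gamma}$ with $c_0$ small enough. Let $Y_e=\rho M_e+Z_e$, with independent standard Gaussians $Z_e$. Then $|\E f(Y)M_e|\le\frac1{10}\|f(Y)\|_{L^2}$ for every edge $e$ and every polynomial $f$ of degree at most $D$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 2.2]{SW}. It concerns a signal $U$ observed as $Y=U+Z$ in independent standard Gaussian noise, and a scalar function $h$ of $U$. For $f$ of degree at most $D$ it states that
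\[
\big(\E f(Y)h\big)^2\le\E f(Y)^2\sum_{|\alpha|\le D}\frac{\kappa_\alpha^2}{\alpha!},
\]
where $\kappa_\alpha$ is the joint cumulant of $h$ and of $\alpha_i$ copies of each $U_i$.

Take $U=\rho M$ and $h=M_e$. The terms with $|\alpha|=k-1$ sum to $\rho^{2k-2}\|\partial_eF_k\|_*^2$, and $F_1=0$. By symmetry, $\|\partial_eF_k\|_*^2=k\|F_k\|_*^2/(p(p-1))$. Since $k\le2D\le\sqrt q/4$, Lemma \ref{lem:cum} bounds the whole sum by
\[
\sum_{k=2}^{D+1}2k\rho^{2k-2}(Ck)^{\gamma k}\le\sum_{k\ge2}(C_2c_0)^{k-1}\le\frac1{100}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Put $N=\max(n,p)$, $\theta=\rho/(6\sqrt N)$, $B=M+M^T$, and
\[
\Sigma=I+(I+\theta B)^2 .
\]
This matrix is invariant under the hidden action. It lies in $\mathcal C_{p,q}$ whenever $\|\theta B\|\le1$. We realize the samples as the columns of
\[
X=\Xi+\theta B\,\Xi+H,
\]
where $\Xi$ and $H$ are independent $p\times n$ standard Gaussian matrices. Fix $u\ne w$ and let $f=\hat\Sigma_{uw}$. Below, expectations include the randomness of $\Sigma$.

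\emph{Step 1: $f$ is weakly correlated with $M_{uw}$.} By \cite[Theorem II.13]{DS}, the event $\|\Xi\|\le3\sqrt N$ fails with probability at most $e^{-N/2}$. On this event the linear map $T:M\mapsto\theta(M+M^T)\Xi$ has norm at most $\rho$. Given $\Xi$, we may therefore write $H=TZ/\rho+H'$, where $H'$ is an independent Gaussian with covariance $I-TT^*/\rho^2$. Then $X=\Xi+TY/\rho+H'$. So given $(\Xi,H')$, the function $f$ is a polynomial of degree at most $D$ in $Y$. Apply Lemma \ref{lem:corr} on the event and Cauchy--Schwarz on its complement:
\[
|\E fM_{uw}|\le\big(\tfrac1{10}+e^{-N/4}\big)\|f\|_{L^2}\le\tfrac15\|f\|_{L^2}.
\]

\emph{Step 2: the average error is large.} The action is free, so given $x$ we have $\E MM^T=\E M^TM=(p-1)I$. Hence $\E[B^2\mid x]\preceq4pI$. Wick's formula and the inequality $\Tr(AA'AA')\le\Tr(A^2A'^2)$ for symmetric matrices give $\E\Tr B^4\le3p(4p)^2$. By symmetry among the off-diagonal entries, $\E(B^2)_{uw}^2\le72p$.

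Now $\Sigma_{uw}=2\theta B_{uw}+\theta^2(B^2)_{uw}$. The edges $(u,w)$ and $(w,u)$ lie in different orbits because $q$ is odd, and the odd moments of $M$ vanish. Since $\theta^2p\le c_0/36$, we obtain
\[
\E\Sigma_{uw}M_{uw}=2\theta,\qquad\E\Sigma_{uw}^2\le8\theta^2+72p\theta^4\le9\theta^2 .
\]
Let $\epsilon=\|f-\Sigma_{uw}\|_{L^2}$. Step 1 gives $2\theta\le\frac15(3\theta+\epsilon)+\epsilon$, so $\epsilon\ge\theta$.

\emph{Step 3: restriction to $\mathcal C_{p,q}$.} Condition on $x$. A symmetric Gaussian series with $\|\E B^2\|\le\sigma^2$ satisfies $\Prob(\|B\|\ge s)\le2pe^{-s^2/(2\sigma^2)}$ \cite[Theorem 4.1]{Tr}. Since $D\ge\log p$, for small $c_0$ this gives
\[
\Prob(\|\theta B\|>1\mid x)\le2p\,e^{-4D/c_0}\le\tfrac14\,81^{-D}.
\]
The error $f-\Sigma_{uw}$ is a polynomial of degree at most $2D$ in independent Gaussians. By hypercontractivity \cite[Theorem 5.10]{Ja}, its conditional $L^4$ norm is at most $3^D$ times its conditional $L^2$ norm. By Cauchy--Schwarz, the event $\|\theta B\|>1$ therefore carries at most half of $\E(f-\Sigma_{uw})^2$. Summing over $u\ne w$,
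\[
\E\big[\|\hat\Sigma-\Sigma\|_F^2\,\mathbf 1(\Sigma\in\mathcal C_{p,q})\big]\ge\frac{p(p-1)\theta^2}{2}\ge\frac{cp^2}{D^\gamma N}.
\]
The supremum in the theorem is at least the left side. \qed

\section{Conclusion}\label{sec:concl}

An unknown permutation symmetry costs little data, but the gain one can extract from it is governed by the computational budget. Over solvable groups, the gain of our algorithm and the limit for polynomial estimators are both of order $D$ up to logarithms, for $n\ge p$ and $D$ up to a small power of $p$.

Three questions remain. For a single hidden $p$-cycle we have placed the exponent of $D$ only between $1$ and $5$. For nonsolvable groups we do not know whether the exponent $1/3$ can be raised to $1$. It is also open whether the lower bounds extend to all efficient algorithms under a standard hardness assumption.

\appendix

\section{Cumulants as Rational Functions}\label{app:rat}

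Call the elements of $[p]$ \emph{vertices}. An \emph{equation} is an unordered pair of edges $s=\{(a,b),(a',b')\}$ with $a\ne a'$ and $b\ne b'$. Let $\chi_s$ be the indicator that its two edges lie in the same orbit, and put $t^s=t_{(a,b)}t_{(a',b')}$. Distinct edges with a common tail or a common head never share an orbit. Since $M$ is Gaussian given $x$,
\[
\log\E\exp\Big(\sum_et_eM_e\Big)=\frac12\sum_et_e^2+\log\E\exp\Big(\sum_st^s\chi_s\Big).
\]
Thus $F_k=0$ for odd $k$. From now on $k=2m$ and $16k^2\le q$. For $V\subseteq[p]$ put
\[
F_V=\frac1{m!}\sum_{\cE=(s_1,\dots,s_m)}\kappa_\cE\,t^{s_1}\cdots t^{s_m}.
\]
Here $\cE$ ranges over the sequences of equations with vertex set exactly $V$, and $\kappa_\cE$ is the joint cumulant of $\chi_{s_1},\dots,\chi_{s_m}$. Distinct monomials are orthogonal, so
\begin{equation}\label{eq:split}
\|F_k\|_*^2\le p^2+\sum_V\|F_V\|_*^2 .
\end{equation}
Only sets of size $v=|V|\le2k$ contribute, and these satisfy $4v^2\le q$.

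Fix $\cE$, and treat its $m$ terms as distinct elements. Let $\cJ$ be the set of \emph{collisions}, that is, of constraints $x(a)=x(a')$ for distinct $a,a'\in V$. Each constraint \emph{links} vertices whose first coordinates must agree, and has a \emph{vector} in $\F_q^V$ that must be orthogonal to the second coordinates. With $\mathbf e_a$ denoting the coordinate vectors, these are as follows.
\begin{itemize}
\item The equation $\{(a,b),(a',b')\}$ links $a$ to $a'$ and $b$ to $b'$. Its vector is $\mathbf e_a-\mathbf e_{a'}-\mathbf e_b+\mathbf e_{b'}$.
\item The collision $x(a)=x(a')$ links $a$ to $a'$. Its vector is $\mathbf e_a-\mathbf e_{a'}$.
\end{itemize}
As $q$ is odd, the support of each vector is the whole vertex set of its constraint.

For $A\subseteq\cE\cup\cJ$, let $\rk A$ be the dimension of the span of its vectors. The \emph{classes} of $A$ are the components of the graph on $V$ formed by its links, and $o(A)$ is $v$ minus the number of classes. Every vector of $A$ sums to zero on each class.

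If the labels $x(a)$ were independent and uniform, then $A$ would hold with probability $y^{o(A)}z^{\rk A}$, where $y=q/p$ and $z=1/q$. The true labels on $V$ are independent labels conditioned on having no collision. By inclusion--exclusion, for $T\subseteq\cE$ the moment $\E\prod_{s\in T}\chi_s$ is the value at $(q/p,1/q)$ of
\[
\mu_T(y,z)=\frac{N_T(y,z)}{N_\emptyset(y,z)},\qquad N_T(y,z)=\sum_{J\subseteq\cJ}(-1)^{|J|}y^{o(T\cup J)}z^{\rk(T\cup J)} .
\]
Here $N_\emptyset=\prod_{i<v}(1-iyz)$. So $\kappa_\cE$ is the value at the same point of the rational function
\begin{equation}\label{eq:mob}
\kappa_\cE(y,z)=\sum_{\{T_1,\dots,T_\ell\}}(-1)^{\ell-1}(\ell-1)!\prod_i\mu_{T_i}(y,z),
\end{equation}
where the sum is over the partitions of $\cE$ into \emph{blocks} $T_i$. Call $T\subseteq\cE$ \emph{feasible} if its span contains no collision vector.

\begin{lemma}\label{lem:mom}
If $T$ is not feasible, then $\mu_T=0$. For $|y|\le1$ and $|z|\le1/(4v^2)$, every $\mu_T$ is analytic and satisfies $|\mu_T|\le2|y|^{o(T)}|z|^{\rk T}$.
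\end{lemma}

\begin{proof}
Consider an alternating sum like $N_T$, over the subsets of a list of $r$ collisions, with any set $A$ in place of $T$. We claim that its modulus is at most $|y|^{o(A)}|z|^{\rk A}(1+|z|)^r$.

If a listed collision lies in $\spn A$, its two vertices lie in one class of $A$. Adding it changes neither $o$ nor $\rk$, so the sum vanishes. This proves the first assertion. Otherwise, split the sum according to whether the first collision is used. Using it raises the rank by one and does not lower $o$. The claim follows by induction on $r$.

Finally, $(1+|z|)^{|\cJ|}\le e^{1/8}$ and $|N_\emptyset|\ge7/8$.
\end{proof}

We now identify the cancellations in \eqref{eq:mob}. For a fixed $y$, define
\[
\phi(A)=y^{o(A)}z^{\rk A}\,\mathbf 1(A\cap\cE\text{ is feasible}).
\]
Call $A$ \emph{reducible} if it has a partition into nonempty sets $A',A''$ such that $\phi(U)=\phi(U\cap A')\phi(U\cap A'')$ for all $U\subseteq A$.

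\begin{lemma}\label{lem:log}
The power series of $\kappa_\cE(y,z)$ in $z$ is a linear combination of products $\prod_i\phi(A_i)$ in which $\bigcup_iA_i$ contains $\cE$, with coefficients independent of $y$. The products with any given reducible union sum to zero.
\end{lemma}

\begin{proof}
Introduce a variable $\omega_a$ for each $a\in\cE\cup\cJ$, and put $\mathcal Z=\sum_A\phi(A)\prod_{a\in A}\omega_a$. All nonconstant terms are divisible by $z$, so $\log\mathcal Z$ is a formal power series in $z$ with polynomial coefficients.

Set the collision variables equal to $-1$. By Lemma \ref{lem:mom}, $\mathcal Z$ becomes $\sum_TN_T\prod_{s\in T}\omega_s$. The coefficient of $\prod_{s\in\cE}\omega_s$ in its logarithm is \eqref{eq:mob}. Expanding the logarithm gives the first assertion.

The products with union $A$ come from the monomials of $\log\mathcal Z$ that involve exactly the variables in $A$. To compute these monomials we may set all other variables to zero. If $A$ is reducible, then $\mathcal Z$ factors into polynomials in two disjoint sets of variables. Its logarithm is a sum, and no monomial involves both sets.
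\end{proof}

\section{Proof of Lemma \ref{lem:cum}}

\subsection{Case (a): short cycles}

The main contribution comes from configurations in which the vertices are matched in pairs, each pair lying in one orbit. We show that each departure from this picture costs a power of $p$, and then count.

\emph{Step 1: one cumulant.} Two constraints are adjacent if they share a vertex. Suppose $T\subseteq\cE$ covers $v_T$ vertices and has $j_T$ connected components. Its classes on these vertices have size at least two, so their number is $(v_T-\delta_T)/2$ for some $\delta_T\ge0$. Then
\begin{equation}\label{eq:ranks}
o(T)=\frac{v_T+\delta_T}2,\qquad\rk T\ge\frac{v_T-\delta_T}2-j_T .
\end{equation}
To see the inequality, regard each equation as joining the class of its tails to the class of its heads. This graph on classes has $j_T$ components. The vectors of a spanning forest are independent, as one sees by removing leaves.

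Write $j=j_\cE$. A disconnected set of constraints is reducible. Indeed, $o$ and $\rk$ are additive over vertex-disjoint parts, and since all vectors have zero sum, a collision in the joint span lies in the span of one part. If $A\supseteq\cE$ is connected, its collisions perform at least $j-1$ mergers among the at most $v/2$ classes of $\cE$. Hence $o(A)\ge v/2+j-1$. Since $o$ is subadditive, Lemma \ref{lem:log} shows that $\kappa_\cE(y,1/q)$ vanishes at $y=0$ to order at least $v/2+j-1$.

For a partition $\{T_1,\dots,T_\ell\}$ of $\cE$, define
\[
\sigma=\sum_iv_{T_i}-v,\qquad\delta=\sum_i\delta_{T_i},\qquad\Delta=\sigma+\delta+j-1 .
\]
The sequence $\cE$ is obtained from disjoint copies of the blocks by $\sigma$ identifications of vertices. Thus $\ell\le\sum_ij_{T_i}\le j+\sigma\le\Delta+1$.

Put $\varepsilon=q^{1/2}p^{-1/4}$. For $|y|=p^{-1/2}$ and $z=1/q$, Lemma \ref{lem:mom} and \eqref{eq:ranks} give
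\[
(\ell-1)!\prod_i|\mu_{T_i}|\le(kq)^{\Delta+1}\,(q\sqrt p)^{-v/2}\,\varepsilon^{\sigma+\delta}.
\]
By the Schwarz lemma, moving from this circle to $y=q/p$ gains a factor $(q/\sqrt p)^{v/2+j-1}$. Therefore
\begin{equation}\label{eq:ka}
|\kappa_\cE|\le p^{-v/2}\sum_{\{T_1,\dots,T_\ell\}}(kq)^{\Delta+1}\varepsilon^\Delta,
\end{equation}
where the sum is over the partitions of $\cE$ into feasible blocks.

\emph{Step 2: patterns.} Consider a sequence $\cE$ together with such a partition, and number the blocks. A class of $T_i$ is \emph{ordinary} if it has two vertices and neither is covered by another block. Its other classes of covered vertices are \emph{special}. Let $h_i$ be the number of vertices in special classes of $T_i$, and let $h=\sum_ih_i$. Classes of size at least three contribute at most $3\delta$ to $h$, and special classes of size two contribute at most $4\sigma$. So
\begin{equation}\label{eq:h}
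h\le2k,\qquad h+\ell-1\le5\Delta .
\end{equation}

Since $T_i$ is feasible and $|\cJ|<q$, the solution space of its linear equations is not covered by the collision hyperplanes. Choose a solution $\xi_i\in\F_q^V$ with distinct coordinates. The \emph{pattern} of the partitioned sequence consists of
\begin{itemize}
\item the number $\ell$ of blocks;
\item the special classes of each block, with the values of $\xi_i$ on them;
\item the perfect matching that the ordinary classes form on the remaining vertices.
\end{itemize}
The pattern does not record the block of an ordinary class. Each of the $h$ special occurrences is specified by a vertex, a block, a class and a value. Hence the number of patterns with given $\ell$ and $h$ is at most
\begin{equation}\label{eq:count}
v^{v/2}(2k^3q)^h\le v^{v/2}\big(q^{5/2}/32\big)^h .
\end{equation}

\emph{Step 3: one quadratic form for each pattern.} Fix a pattern. Let $Q_0$ be the sum of $t^s$ over the equations $s=\{(a,b),(a',b')\}$ for which $\{a,a'\}$ and $\{b,b'\}$ are ordinary classes. For $i\ge1$, let $Q_i$ be the sum of $t^s$ over the equations with the following properties. Each of $\{a,a'\}$ and $\{b,b'\}$ is an ordinary class or lies in a special class of block $i$. At least one is of the second kind. If both are, then $\xi_i(a)-\xi_i(a')=\xi_i(b)-\xi_i(b')$.

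In $Q_0$ each of at most $v^2$ edges has at most one partner. In $Q_i$ at most $2vh_i$ edges occur, and each has at most $h_i$ partners, because choosing a special endpoint of the partner determines its other endpoint. So the symmetric matrix of $Q=Q_0+\dots+Q_\ell$ has spectral norm at most $1+h\le3k$, and Frobenius norm at most $v+h\sqrt{2v}\le6k^{3/2}$. Its diagonal is zero. Applying \eqref{eq:HW} to the real and imaginary parts gives $\|Q(\zeta)\|_{L^k}\le Ck^2$. Since $k=2m$,
\begin{equation}\label{eq:Q}
\|Q^m/m!\|_*\le(Ck^2)^m/m!\le(C_3k)^m .
\end{equation}

\emph{Step 4: summation.} A partitioned sequence with the given pattern determines a term in the expansion of $(Q_0+\dots+Q_\ell)^m$. An equation of block $i$ is taken from $Q_i$ if it has a special vertex, and from $Q_0$ otherwise.

Conversely, the pattern and the term determine $\cE$ and $\Delta$. Equations that share an ordinary vertex lie in the same block, so the term also determines the partition on every component of $\cE$ that has a special vertex. Each other component lies in a single block. At most $\ell^j\le k^{\Delta+1}$ partitions therefore give the same term.

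By \eqref{eq:ka}, the total weight of a term is at most $p^{-v/2}k^2q\,(k^2q\varepsilon)^\Delta$. As $p\ge q^{60}$, we have $k^2q\varepsilon\le q^{-25/2}$. By \eqref{eq:h}, the weight is at most $p^{-v/2}q^2q^{-5(h+\ell-1)/2}$. The norm $\|\cdot\|_*$ is monotone in the absolute values of the coefficients. The triangle inequality over patterns, with \eqref{eq:count} and \eqref{eq:Q}, now gives
\[
\|F_V\|_*\le\Big(\frac vp\Big)^{v/2}q^2(C_3k)^m\sum_{\ell\ge1,\,h\ge0}32^{-h}q^{-5(\ell-1)/2}\le2\Big(\frac vp\Big)^{v/2}q^2(C_3k)^m .
\]
There are at most $(ep/v)^v$ sets $V$ of size $v\le2k$, and $q^4\le p^2$. So \eqref{eq:split} gives $\|F_k\|_*^2\le p^2(Ck)^k$. \qed

\subsection{Case (b): a single cycle}

Here $y=1$ and $z=1/p$. We identify constraints with their vectors. All of them have coordinate sum zero. So every nonzero vector in their span has support of size at least two, with equality only for multiples of collisions.

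Say that $A$ \emph{splits} if it has a partition into nonempty sets $A',A''$ such that $\spn A'\cap\spn A''=0$ and every collision in $\spn A$ lies in one of these two spans. Such an $A$ is reducible. Indeed, ranks add, and by directness a collision spanned by some equations of $A$ is spanned by those among them that lie in one part.

\begin{lemma}\label{lem:ear}
Suppose $A\supseteq\cE$ does not split, and $A=A_1\cup\dots\cup A_\ell$ with each $A_i\cap\cE$ feasible. Then $v\le2\sum_i\rk A_i+2$.
\end{lemma}

\begin{proof}
By shrinking the $A_i$ we may assume that they are disjoint. For $U\subseteq A$ put $r(U)=\sum_i\rk(U\cap A_i)$. We enlarge $U$ until it equals $A$, keeping the number of vertices it covers at most $2r(U)+2$. A single constraint satisfies this bound. Given $U\ne A$, it suffices to add a nonempty set $\Gamma$ whose number $\nu$ of new vertices is at most twice the increase in $r$. Write $j=|\Gamma|$.

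\emph{Case 1: $\spn U\cap\spn(A\setminus U)\ne0$.} Choose a minimal $\Gamma\subseteq A\setminus U$ that has a nonzero linear combination $u\in\spn U$. All coefficients of this combination are nonzero. Every proper subset of $\Gamma$ is independent modulo $\spn U$: by minimality a dependence would have to be an exact relation, and this could be used to remove an element from the expression for $u$.

A new vertex is outside the support of $u$, so it occurs in at least two members of $\Gamma$. A vertex in the support of $u$ is old and occurs in at least one. Hence
\begin{equation}\label{eq:inc}
2\nu\le\sum_{a\in\Gamma}|\operatorname{supp}a|-|\operatorname{supp}u| .
\end{equation}
If $\Gamma$ meets at least two of the $A_i$, then $r$ increases by $j$, and \eqref{eq:inc} gives $\nu\le2j$.

If $\Gamma$ lies in one $A_i$, then $r$ increases by at least $j-1$, and we need $\nu\le2j-2$. When $|\operatorname{supp}u|\ge3$, this follows from $2\nu\le4j-3$ because $\nu$ is an integer. When $|\operatorname{supp}u|=2$, the vector $u$ is a multiple of a collision. Feasibility then forces $\Gamma$ to contain a collision, whose support has size two. So $2\nu\le(4j-2)-2$.

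\emph{Case 2: $\spn U\cap\spn(A\setminus U)=0$.} Since $A$ does not split, some collision equals $u+w$ with nonzero $u\in\spn U$ and nonzero $w\in\spn(A\setminus U)$. Write $w$ as a combination, with nonzero coefficients, of an independent set $\Gamma\subseteq A\setminus U$. Adding $\Gamma$ increases $r$ by $j$. Now $u$ is a combination of $\Gamma$ and the collision, so the count in \eqref{eq:inc} gives $2\nu\le(4j+2)-2$.
\end{proof}

By Lemmas \ref{lem:log} and \ref{lem:ear}, $\kappa_\cE(1,z)$ vanishes at $z=0$ to order at least $(v-2)/2$. On the circle $|z|=1/(4v^2)$, Lemma \ref{lem:mom} gives $|\mu_T|\le1/8$ for nonempty $T$. Hence \eqref{eq:mob} is at most $\sum_{\ell\le m}\ell^m8^{-\ell}\le m^m$ there. The Schwarz lemma yields
\[
|\kappa_\cE|\le m^m\big(4v^2/p\big)^{(v-2)/2}.
\]
Let $\Lambda$ be the sum of the variables $t_e$ over the edges inside $V$. The sum of $t^{s_1}\cdots t^{s_m}$ over all $\cE$ is dominated coefficientwise by $\Lambda^k$, and $\|\Lambda^k\|_*^2\le k!\,v^{2k}$. Therefore
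\[
\|F_V\|_*^2\le e^k\,k!\,v^{2k}\big(4v^2/p\big)^{v-2}.
\]
Summing over the at most $(ep/v)^v$ sets of each size $v\le2k$,
\[
\sum_V\|F_V\|_*^2\le p^2(ek)^k(2k)^{2k}\sum_{v\le2k}(4ev)^v\le p^2(Ck)^{5k}.
\]
With \eqref{eq:split}, this completes the proof of Lemma \ref{lem:cum}. \qed

\end{document}
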